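\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Holomorphic $L^2$-torsion and Hirzebruch proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
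\maketitle

\begin{abstract}
A closed formula is proved for the holomorphic $L^2$-torsion of all compact quotients of bounded symmetric domains, with coefficients in any irreducible homogeneous bundle. It shows that Hirzebruch's proportionality principle fails for analytic torsion, and it expresses the defect by odd zeta values and an explicit logarithm. The proof rests on a description of the weighted heat trace by one contour integral for each positive non-compact root.
\end{abstract}

\section{Introduction}
This article determines the holomorphic $L^2$-torsion of Hermitian locally symmetric spaces and its exact relation to the analytic torsion of the compact dual.

Let $X=G/K$ be a Hermitian symmetric space of non-compact type and of complex dimension $n$, let $X^d$ be its compact dual and let $M=\Gamma\backslash X$ be a smooth compact quotient. A representation of $K$ defines Hermitian holomorphic bundles $E$ on $M$ and $E^d$ on $X^d$. By Hirzebruch's proportionality principle (\cite{H} 1958), the Chern numbers of $(M,E)$ are those of $(X^d,E^d)$ multiplied by
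\begin{equation}\label{hirz}
\chi(M,\cO)=(-1)^n\frac{\vol M}{\vol X^d}.
\end{equation}
The Ray--Singer torsion $T(M,E)$ (\cite{RS} 1973) is the secondary invariant attached to $\chi(M,E)$. The trace formula splits it into a contribution of the closed geodesics and a contribution of the identity element. The latter is the $L^2$-torsion $T^{(2)}(M,E)$. It is a multiple of $\vol M$, so it is the part of the torsion for which a proportionality principle could hold.

The geodesic part has been described by zeta functions in the work of Fried (\cite{F} 1988), Deitmar (\cite{D1} 1996, \cite{D2}) and Moscovici--Stanton (\cite{MS} 2018). The torsion of $X^d$ was computed by K\"ohler (\cite{K} 1995). For the identity term, the value on curves is due to D'Hoker--Phong (\cite{DP} 1986) and Sarnak (\cite{S} 1987). In rank one it can be obtained from the explicit Plancherel densities, and a relation between identity terms and the spectrum of the compact dual goes back to Cartier--Voros (\cite{CV}) and Bunke--Olbrich (\cite{BO}). For the de Rham complex, the $L^2$-torsion of all symmetric spaces was found by Olbrich (\cite{O} 2002). We know of no such closed formula for the Dolbeault complex in arbitrary rank.

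Moscovici and Stanton suggested in \cite{MS} that the determinants which the identity contributes to their zeta function give, up to a universal constant, the holomorphic torsion of the compact dual. We answer this question of proportionality in terms of $T^{(2)}$, which is defined for all $G$ and $E$; the individual determinants of \cite{MS} will not be used.

Let $\Psi$ be the set of weights of the holomorphic tangent space of $X$. Let $E$ be irreducible of highest weight $\lambda$, put $\Lambda=\lambda+\rho$, and let
\[
P(\mu)=\prod_{\alpha>0}\frac{\sk{\mu,\alpha}}{\sk{\rho,\alpha}}
\]
be Weyl's dimension polynomial, so that $P(\Lambda)=\chi(X^d,E^d)$. The conventions are fixed in sections \ref{sBundles} and \ref{sTorsion}. The following two results are proved in section \ref{sProof}.

\begin{theor}\label{main}
With $\varepsilon_\alpha=\sign\sk{\Lambda,\alpha}$ and with $\partial_\alpha$ the derivative in the direction $\alpha$,
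\begin{multline*}
\frac{T^{(2)}(M,E)}{\chi(M,\cO)}=T(X^d,E^d)\\
-\sum_{\substack{\alpha\in\Psi\\ \varepsilon_\alpha\neq0}}\varepsilon_\alpha
\Bigg(P(\Lambda)\log\frac{|\sk{\Lambda,\alpha}|}{2\pi}
+\sum_{j\geq1}(-1)^j\frac{\zeta(2j+1)}{(2\pi)^{2j}}\,\partial_\alpha^{2j}P(\Lambda)\Bigg).
\end{multline*}
\end{theor}

The defect is not a universal constant, and it is not caused by zero modes alone. For the acyclic bundles $\cO(-1)$ and $\cO(-2)$ on $\mathbf P^2$ it equals $3\zeta(3)/4\pi^2$ and $-3\zeta(3)/4\pi^2$, respectively.

For a polynomial $F(k)=\sum f_jk^j$ set
\begin{equation}\label{operators}
\bz F=\sum f_j\zeta(-j),\qquad \bz'F=\sum f_j\zeta'(-j),\qquad
F^\sharp(m)=\sum f_j\frac{\mathcal H_j\,m^{j+1}}{2(j+1)},
\end{equation}
where $\mathcal H_j=1+\frac12+\dots+\frac1j$ and $\mathcal H_0=0$. For $\alpha\in\Psi$ set
\begin{equation}\label{data}
a_\alpha=\frac{|\alpha|^2}2,\quad \ell_\alpha=\frac{\sk{\Lambda,\alpha}}{a_\alpha},\quad m_\alpha=|\ell_\alpha|,\quad
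F_\alpha(k)=\begin{cases}\phantom{-}P(\Lambda-k\alpha)&\ell_\alpha\geq0,\\ -P(\Lambda+k\alpha)&\ell_\alpha<0.\end{cases}
\end{equation}

\begin{theor}\label{closed}
The holomorphic $L^2$-torsion equals
\[
T^{(2)}(M,E)=\chi(M,\cO)\sum_{\alpha\in\Psi}\Bigg(-2\bz'F_\alpha+F_\alpha^\sharp(m_\alpha)
+\bz F_\alpha\cdot\log a_\alpha-\sum_{0<k<m_\alpha}F_\alpha(k)\log k\Bigg).
\]
\end{theor}

No assumption is made on the rank of $X$, on the chamber containing $\Lambda$, or on the regularity of $\Lambda$.

The proof avoids the Plancherel theorem. Bismut's formula for orbital integrals (\cite{B} 2011) writes the heat trace as a Gaussian integral over the Lie algebra of the compact structure group $K$. In our case the integrand is an equivariant characteristic class at the isolated fixed point of $K$. Since $P$ is harmonic, the integral reduces to a single variable for each $\alpha\in\Psi$, and a Fourier transform turns it into a contour integral against $\cot\pi z$ (Theorem \ref{heat}). The zeta functions of $X$ and $X^d$ then have the same integrand up to a phase, and their contours pass on opposite sides of one pole.

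In section \ref{sGenus} we write the defect as a characteristic number when the signs $\varepsilon_\alpha$ agree. The genus which occurs is an even counterpart of Gillet--Soul\'e's $R$-genus. Section \ref{sBall} recovers the known value for curves and treats the ball in $\mathbf C^2$. Section \ref{sTowers} gives the growth of the Ray--Singer torsion of positive bundles in towers of coverings.

\section{Homogeneous bundles}\label{sBundles}
Let $G$ be a connected real form, without compact factors, of a simply connected complex semisimple group. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, and assume that $X=G/K$ is Hermitian, with base point $o$. Let $U$ be the compact form with Lie algebra $\mathfrak k\oplus i\mathfrak p$, so that $X^d=U/K$. Fix a bilinear form $B$ which is a positive multiple of the Killing form on each simple factor. We give $X$ the metric $B|_{\mathfrak p}$ and $X^d$ the metric $-B|_{i\mathfrak p}$. Write $\mathfrak p\otimes\mathbf C=\mathfrak p^+\oplus\mathfrak p^-$, where $\mathfrak p^+$ is the holomorphic tangent space of both $X$ and $X^d$ at the base point.

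Let $\mathfrak t\subset\mathfrak k$ be a Cartan subalgebra, of dimension $r$. We identify $\mathfrak a=i\mathfrak t$ with its dual by the scalar product $\sk{\cdot,\cdot}=B$. Choose positive roots $\Delta_K^+$ for $K$. Then $\Delta^+=\Delta_K^+\cup\Psi$ is a positive system for $U$, with half sum $\rho=\rho_K+\rho_\Psi$. The Weyl group $W_K$ preserves $\Psi$. The polynomial $P$ is anti-invariant under the Weyl group $W_U$, and it is harmonic.

Let $V$ be the irreducible unitary $K$-module of highest weight $\lambda$. The bundles $E=G\times_KV$ and $E^d=U\times_KV$ carry the holomorphic structures for which $\mathfrak p^-$ acts trivially on $V$. As $\lambda$ is integral, the numbers $\ell_\alpha$ in (\ref{data}) are integers.

The $(0,q)$-forms with coefficients in $E$ or $E^d$ are the sections associated to $\bigwedge^q\mathfrak p^+\otimes V$. Let $\square=(\bar\partial+\bar\partial^*)^2$ be the Kodaira Laplacian, which on functions is half the Riemannian Laplacian. Let $\Omega$ be the Casimir operator of $B$. It acts by $|\nu|^2-|\rho|^2$ on the $U$-module of highest weight $\nu-\rho$. Parthasarathy's formula (\cite{P}) states that
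\begin{equation}\label{casimir}
2\square=-\Omega+|\Lambda|^2-|\rho|^2\ \text{ on }X,\qquad
2\square=\Omega-|\Lambda|^2+|\rho|^2\ \text{ on }X^d.
\end{equation}
Evaluating $\prod_\Psi(1-ue^\alpha)$ and its derivative at $u=1$ gives the characters
\begin{equation}\label{chars}
\sum_q(-1)^q{\textstyle\bigwedge^q}\mathfrak p^+=\prod_{\alpha\in\Psi}(1-e^\alpha),\qquad
\sum_q(-1)^{q+1}q\,{\textstyle\bigwedge^q}\mathfrak p^+=\sigma\prod_{\alpha\in\Psi}(1-e^\alpha),
\end{equation}
where $\sigma=\sum_{\alpha\in\Psi}(e^{-\alpha}-1)^{-1}$.

\section{Analytic torsion and $L^2$-torsion}\label{sTorsion}
Consider a function $h$ on $]0,\infty[$ which is $O(t^{-1/2})$ at infinity. Assume that $\Gamma(s)^{-1}\int_0^1h(t)t^{s-1}dt$ converges for large $\Re s$ and has a meromorphic continuation which is holomorphic at $0$. Set
\[
\cM h=\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1h(t)t^{s-1}dt+\int_1^\infty h(t)\frac{dt}t.
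\]
This is linear in $h$. If $h$ decays exponentially, then $\cM h=Z'(0)$ for $Z(s)=\Gamma(s)^{-1}\int_0^\infty h(t)t^{s-1}dt$. In particular $\cM e^{-ct}=-\log c$ for $c>0$.

\begin{defin}(\cite{RS})
For a Hermitian holomorphic bundle $E$ on a compact K\"ahler manifold $N$, put $\theta_N(t)=\sum_q(-1)^{q+1}q\Tr e^{-t\square_q}$. The \emph{analytic torsion} is $T(N,E)=\cM(\theta_N-\theta_N(\infty))$.
\end{defin}

On $X$ one uses the pointwise trace of the heat kernel,
\[
\theta(t)=\sum_q(-1)^{q+1}q\,\tr e^{-t\square_q}(o,o).
\]
By the spectral theorem its limit $\theta(\infty)$ exists and is the contribution of the square integrable harmonic forms.

\begin{defin}(compare \cite{D1}, \cite{CFM})
Let $\Gamma\subset G$ be discrete, cocompact and torsion free. The \emph{holomorphic $L^2$-torsion} of $M=\Gamma\backslash X$ is
\[
T^{(2)}(M,E)=\vol M\cdot\cM(\theta-\theta(\infty)).
\]
\end{defin}

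The required decay at infinity is part of Theorem \ref{heat}. We shall work with $\Theta=(-1)^n\vol X^d\cdot\theta$. By (\ref{hirz}),
\begin{equation}\label{TTheta}
T^{(2)}(M,E)=\chi(M,\cO)\cdot\cM(\Theta-\Theta(\infty)).
\end{equation}

\section{Bismut's formula for the heat kernel}
Let $\jmath$ be the $K$-invariant function on $i\mathfrak k$ whose restriction to $\mathfrak a$ is
\[
\jmath(y)=\prod_{\alpha\in\Psi}\frac{\sk{\alpha,y}/2}{\sinh(\sk{\alpha,y}/2)}
\prod_{\beta\in\Delta_K^+}\frac{\sinh(\sk{\beta,y}/2)}{\sk{\beta,y}/2}.
\]
We need Bismut's theorem only for the orbit of the identity. The additive constant in his operator has been rewritten by the strange formula.

\begin{theor}[{\cite[Th.~6.1.1]{B}}]\label{bismut}
Let $W$ be a finite-dimensional unitary $K$-module, and let $\mathcal L=-\frac12(\Omega+|\rho|^2)$ act on the sections of $G\times_KW$. Then for $t>0$
\[
\tr e^{-t\mathcal L}(o,o)=(2\pi t)^{-\frac12\dim\mathfrak g}\int_{i\mathfrak k}\jmath(y)\Tr_W(e^y)\,e^{-|y|^2/2t}\,dy.
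\]
\end{theor}

\begin{prop}\label{gauss}
For $t>0$,
\[
\Theta(t)=\sum_{\alpha\in\Psi}\Big(\frac t{2\pi}\Big)^{r/2}\int_{\mathfrak a}
\frac{P(\mu)}{e^{-t\sk{\alpha,\mu}}-1}\,e^{-t|\mu-\Lambda|^2/2}\,d\mu.
\]
\end{prop}
Each fraction is smooth and of polynomial growth, because $\sk{\alpha,\mu}$ divides $P(\mu)$.

\begin{proof}
By (\ref{casimir}), $\square=\mathcal L+|\Lambda|^2/2$. Apply Theorem \ref{bismut} to $\bigwedge^q\mathfrak p^+\otimes V$ and form the two alternating sums in (\ref{chars}). Weyl's integration formula replaces $i\mathfrak k$ by $\mathfrak a$, with a constant multiple of the density $\prod_{\Delta_K^+}\sk{\beta,y}^2$. Weyl's character formula for $V$ gives
\[
\jmath(y)\Tr_V(e^y)\prod_{\Psi}(1-e^{\sk{\alpha,y}})\prod_{\Delta_K^+}\sk{\beta,y}^2
=(-1)^n\prod_{\Delta^+}\sk{\alpha,y}\sum_{w\in W_K}\det(w)\,e^{\sk{w\Lambda,y}}.
\]
Since $\sigma$ is $W_K$-invariant, all $w$ contribute the same integral. Substitute $y=t\mu$ and use $\dim\mathfrak g=r+2\deg P$. The two alternating sums of heat traces become
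\begin{equation}\label{both}
c\,\Big(\frac t{2\pi}\Big)^{r/2}\int_{\mathfrak a}P(\mu)\,\varphi(t\mu)\,e^{-t|\mu-\Lambda|^2/2}\,d\mu
\end{equation}
with $\varphi=1$ and $\varphi=\sigma$, respectively. The constant $c$ is the same in both cases and does not depend on $t$ or $\lambda$.

To find $c$, take $\varphi=1$ and $\lambda=0$. As $P$ is harmonic, (\ref{both}) equals $cP(\rho)=c$. By the local index theorem, its limit for $t\to0$ is the density of the top Todd form of $X$. The curvatures of $X$ and $X^d$ are opposite and $X^d$ has Todd genus $1$. Hence $c=(-1)^n/\vol X^d$.
\end{proof}

\section{A formula for the weighted heat trace}
All vertical contours are oriented upwards. The next lemma is a variant of the classical transformation law for Mordell integrals.

\begin{lemma}\label{mordell}
Let $p$ be an odd polynomial, $\tau>0$ and $b\in\mathbf R$. Set $\tilde p=\exp(-\frac1{4\tau}\partial_u^2)\,p$. Then
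\[
\sqrt{\frac\tau\pi}\int_{\mathbf R}\frac{\tilde p(u)\,e^{-\tau(u-b)^2}}{e^{-2\tau u}-1}\,du
=\frac i2\int_{\Re z=1/2}p(b+z)\cot(\pi z)\,e^{\tau z(z+2b)}\,dz.
\]
\end{lemma}
\begin{proof}
One has $\tilde p(u)=\sqrt{\tau/\pi}\int_{\mathbf R}p(u+iv)e^{-\tau v^2}dv$. Put $u+iv=b+z$ and move the contour. For all $u\in\mathbf C$ this gives
\begin{equation}\label{laplace}
\tilde p(u)\,e^{-\tau(u-b)^2}=\frac1i\sqrt{\frac\tau\pi}\int_{\Re z=1/2}p(b+z)\,e^{\tau z(z+2b)-2\tau uz}\,dz.
\end{equation}
Let $x=2\tau u$. As $\tilde p$ is odd, the integrand on the left in the lemma is holomorphic for $|\Im x|<2\pi$. Its integral is therefore the mean of the integrals over the lines $\Im x=\pm\pi$. For $\Re z=1/2$,
\[
\int_{\Im x=\pm\pi}\frac{e^{-xz}}{e^{-x}-1}\,dx
=-e^{\mp i\pi z}\int_0^\infty\frac{\xi^{-z}}{1+\xi}\,d\xi=-\frac{\pi e^{\mp i\pi z}}{\sin\pi z},
\]
and the mean of these two values is $-\pi\cot\pi z$. Now insert (\ref{laplace}). The double integrals converge absolutely, and the constant in front is $\frac\tau{\pi i}\cdot\frac1{2\tau}\cdot(-\pi)=\frac i2$.
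\end{proof}

Set $Q_\alpha(k)=F_\alpha(-k)$. The point $\Lambda-\frac12\ell_\alpha\alpha$ is fixed by the reflection in $\alpha$, so
\[
p_\alpha(u)=P\big(\Lambda+(u-\tfrac12\ell_\alpha)\alpha\big)
\]
is an odd polynomial. For either sign of $\ell_\alpha$ one has $Q_\alpha(k)=p_\alpha(k+\frac12m_\alpha)$. Thus
\begin{equation}\label{symm}
Q_\alpha(-m_\alpha-k)=-Q_\alpha(k).
\end{equation}

\begin{theor}\label{heat}
For $t>0$ one has $\Theta(t)=-\#\{\alpha\in\Psi\mid\ell_\alpha>0\}\cdot P(\Lambda)+\sum_{\alpha\in\Psi}h_\alpha(t)$ with
\[
h_\alpha(t)=\frac i2\int_{\Re z=-1/2}Q_\alpha(z)\cot(\pi z)\,e^{ta_\alpha z(z+m_\alpha)}\,dz.
\]
For $t\to\infty$ the function $h_\alpha$ decays exponentially if $m_\alpha>0$, and it is $O(t^{-1/2})$ if $m_\alpha=0$.
\end{theor}
\begin{proof}
Fix $\alpha$ and drop it from the notation. Put $b=\ell/2$ and $\tau=ta$. In Proposition \ref{gauss} write $\mu=\Lambda+(u-b)\alpha+\nu$ with $\nu\perp\alpha$. Then
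\[
t\sk{\alpha,\mu}=2\tau u,\qquad \tfrac t2|\mu-\Lambda|^2=\tau(u-b)^2+\tfrac t2|\nu|^2.
\]
The integration over $\nu$ applies $\exp(\frac1{2t}\Delta_\perp)$ to $P$ and evaluates at $\nu=0$, where $\Delta_\perp$ is the sum of the second derivatives along an orthonormal basis of $\alpha^\perp$. On harmonic polynomials $\Delta_\perp=-\frac1{2a}\partial_u^2$, so the result is $\tilde p(u)$. By Lemma \ref{mordell} with $w=b+z$, the summand of $\Theta(t)$ belonging to $\alpha$ is
\[
\frac i2\int_{\Re w=b+1/2}p(w)\cot\big(\pi(w-b)\big)\,e^{\tau(w^2-b^2)}\,dw.
\]
As $2b\in\mathbf Z$, the integrand is even in $w$. If $\ell\leq0$, the substitution $w\mapsto-w$ replaces the contour by $\Re w=(m-1)/2$. If $\ell>0$, we move the contour to this same line. In doing so we cross the point $w=b$, whose residue contributes $-p(b)=-P(\Lambda)$. In both cases the substitution $w=z+m/2$ turns the remaining integral into $h_\alpha(t)$.

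For $z=-\frac12+iv$ one has $\Re(z(z+m))=-v^2-\frac{2m-1}4$, which gives the decay for $m>0$. For $m=0$ the polynomial $Q$ is odd, so there is no pole at $0$ and the contour can be moved to $i\mathbf R$. Then
\begin{equation}\label{wall}
h_\alpha(t)=\int_{\mathbf R}\psi(v)\,e^{-tav^2}dv,\qquad \psi(v)=-\tfrac12Q(iv)\cot(i\pi v).
\end{equation}
Here $\psi$ is smooth and of polynomial growth, so $h_\alpha(t)=O(t^{-1/2})$.
\end{proof}

\section{The torsion of the compact dual}
The results of this section are due to K\"ohler (\cite{K}); for weights which are not dominant see Kaiser--K\"ohler (\cite[Th.~5.2]{KK}). We give short proofs in our normalisation.

\begin{prop}\label{dual}
One has $T(X^d,E^d)=\sum_{\alpha\in\Psi}Z_\alpha'(0)$, where
\[
Z_\alpha(s)=\sum_{k\geq1}Q_\alpha(k)\big(a_\alpha k(k+m_\alpha)\big)^{-s}.
\]
\end{prop}
\begin{proof}
Let $\nu$ be a regular dominant weight. The $U$-module of highest weight $\nu-\rho$ has dimension $P(\nu)$. By (\ref{casimir}), $\square$ acts on its isotypical component by $\frac12(|\nu|^2-|\Lambda|^2)$. Sum its multiplicities in the spaces of $(0,q)$-forms with the coefficients $(-1)^{q+1}q$. By Frobenius reciprocity, (\ref{chars}) and Weyl's formulae, this sum is the constant term of the Laurent polynomial
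\[
e^\Lambda\,\sigma\sum_{w\in W_U}\det(w)\,e^{-w\nu}.
\]
The sum over $W_U$ is divisible by each $e^{-\alpha}-1$. We may therefore replace $\sigma$ by the formal series $\sum_\Psi\sum_{k\geq1}e^{k\alpha}$. Summing over $\nu$ and using $\det(w)P(\nu)=P(w\nu)$ gives
\[
\theta_{X^d}(t)=\sum_{\alpha\in\Psi}\sum_{k\geq1}P(\Lambda+k\alpha)\,e^{-ta_\alpha k(k+\ell_\alpha)}.
\]
If $\ell_\alpha<0$, the terms with $0<k<m_\alpha$ cancel under $k\mapsto m_\alpha-k$, and the term $k=m_\alpha$ is constant in $t$. In the other terms we replace $k$ by $k+m_\alpha$. Thus
\[
\theta_{X^d}(t)-\theta_{X^d}(\infty)=\sum_{\alpha\in\Psi}\sum_{k\geq1}Q_\alpha(k)\,e^{-ta_\alpha k(k+m_\alpha)}.
\]
Each $Z_\alpha$ is holomorphic at $0$ by the next lemma.
\end{proof}

\begin{lemma}\label{zprime}
The function $Z_\alpha$ continues holomorphically to $s=0$. Omitting the index $\alpha$,
\[
Z'(0)=\bz'Q-\bz'F+F^\sharp(m)-\bz Q\cdot\log a-\sum_{k=1}^mF(k)\log k.
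\]
\end{lemma}
\begin{proof}
Use $2xy=x^2+y^2-(x-y)^2$ for $x=k^{-s}$ and $y=(k+m)^{-s}$. By (\ref{symm}), $Q(k-m)=-F(k)$. Hence
\begin{equation}\label{split}
2a^sZ(s)=\sum_{k\geq1}Q(k)k^{-2s}-\sum_{k>m}F(k)k^{-2s}-s^2D(s),
\end{equation}
\[
D(s)=\sum_{k\geq1}Q(k)k^{-2s}\bigg(\frac{1-(1+m/k)^{-s}}s\bigg)^2.
\]
Expand the last factor in powers of $1/k$, up to an error $O(k^{-\deg Q-2})$. This shows that $D$ has at most a simple pole at $0$, which comes from $\zeta(1+2s)$. Its residue is half the coefficient of $1/k$ in $Q(k)\log^2(1+m/k)$. Since
\[
\log^2(1+x)=2\sum_{j\geq1}\frac{\mathcal H_j}{j+1}(-x)^{j+1},
\]
the residue equals $-2F^\sharp(m)$. Furthermore $\sum_{k=0}^mF(k)=0$ by (\ref{symm}), and the values of $\zeta$ at $0,-2,-4,\dots$ give
\begin{equation}\label{zsum}
\bz Q+\bz F=-Q(0).
\end{equation}
So (\ref{split}) yields $Z(0)=\bz Q$. Differentiating (\ref{split}) at $0$ proves the lemma.
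\end{proof}

\section{Comparison of the two zeta functions}
\begin{prop}\label{compare}
For each $\alpha\in\Psi$ the value $\cM h_\alpha$ is defined. Omitting the index $\alpha$,
\[
\cM h-Z'(0)=\begin{cases}-\bz'Q-\bz'F-Q(0)\log(am)&\text{if }m>0,\\ 0&\text{if }m=0.\end{cases}
\]
\end{prop}
\begin{proof}
All powers are principal values. Set
\[
g_s(z)=\frac i2\,Q(z)\cot(\pi z)\,a^{-s}(z+m)^{-s},
\]
and fix $0<\delta<1/2$. Let $I_+(s)$ and $I_-(s)$ be the integrals of $g_s(z)z^{-s}$ from $i\delta$ to $i\infty$ and from $-i\infty$ to $-i\delta$. Let $C_+(s)$ be its integral over the right half of the circle $|z|=\delta$, from $-i\delta$ to $i\delta$. For large $\Re s$, closing the contour to the right gives
\begin{equation}\label{Zcontour}
Z(s)=I_+(s)+I_-(s)+C_+(s).
\end{equation}

\emph{The rays.} For $v>0$ one has
\[
\frac i2\cot(\pm i\pi v)=\pm\Big(\frac12+\frac1{e^{2\pi v}-1}\Big).
\]
The second summand contributes an entire function of $s$ to $I_\pm$. For the first summand put $\xi=z(z+m)$. By (\ref{symm}), $Q(z)\,dz$ is a linear combination of the forms $\xi^{j-1}d\xi$ with $j\geq1$. The first summand thus contributes a linear combination of the values of $a^{-s}\xi^{j-s}/(j-s)$ at $z=\pm i\delta$, where $\xi^{-s}$ means $z^{-s}(z+m)^{-s}$. These are holomorphic at $s=0$, and there they are $O(\delta)$. So $I_\pm$ is holomorphic at $0$ and
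\[
i\pi\big(I_+(0)-I_-(0)\big)=-\pi\int_\delta^\infty\frac{Q(iv)+Q(-iv)}{e^{2\pi v}-1}\,dv+O(\delta).
\]
For $j\geq1$ the functional equation of $\zeta$ gives
\begin{equation}\label{oddzeta}
2\pi\int_0^\infty\frac{(iv)^{2j}\,dv}{e^{2\pi v}-1}=(-1)^j\frac{(2j)!\,\zeta(2j+1)}{(2\pi)^{2j}}=2\zeta'(-2j).
\end{equation}
For $j=0$ one has $2\pi\int_\delta^\infty(e^{2\pi v}-1)^{-1}dv=2\zeta'(0)-\log\delta+O(\delta)$. Therefore
\begin{equation}\label{rays}
i\pi\big(I_+(0)-I_-(0)\big)=-\bz'Q-\bz'F+Q(0)\log\delta+O(\delta).
\end{equation}

\emph{The case $m>0$.} On the line $\Re z=-1/2$, the numbers $-z$, $z+m$ and $-z(z+m)$ have positive real part. For large $\Re s$, Fubini's theorem gives
\[
\frac1{\Gamma(s)}\int_0^\infty h(t)t^{s-1}dt=\int_{\Re z=-1/2}g_s(z)(-z)^{-s}dz.
\]
Move the contour to the two rays, joined by the left half of the circle $|z|=\delta$. Let $C_-(s)$ be the integral over this half circle. On the upper and lower ray, $(-z)^{-s}=e^{\pm i\pi s}z^{-s}$. Hence the Mellin transform equals
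\[
e^{i\pi s}I_+(s)+e^{-i\pi s}I_-(s)+C_-(s).
\]
Subtracting (\ref{Zcontour}) and differentiating,
\begin{equation}\label{diff}
\cM h-Z'(0)=i\pi\big(I_+(0)-I_-(0)\big)+C_-'(0)-C_+'(0).
\end{equation}
Near $z=0$, the function $g_s(z)$ is the sum of $\frac{i}{2\pi z}Q(0)(am)^{-s}$ and a holomorphic function of $(s,z)$. Write $z=\pm\delta e^{i\phi}$ with $|\phi|\leq\pi/2$. The angle $\phi$ increases on the right half circle and decreases on the left one. Thus
\[
C_\pm'(0)=\pm\tfrac12Q(0)\log(am\delta)+O(\delta|\log\delta|).
\]
Insert this and (\ref{rays}) in (\ref{diff}). The multiples of $\log\delta$ cancel, and $\delta\to0$ gives the assertion.

\emph{The case $m=0$.} Split the integral (\ref{wall}) at $|v|=\delta$. The outer part decays exponentially, and its Mellin transform is $e^{i\pi s}I_+(s)+e^{-i\pi s}I_-(s)$. The inner part $h_\delta$ is smooth at $t=0$. Since $\int_1^\infty e^{-tav^2}dt/t$ is integrable near $v=0$, we may apply $\cM$ under the integral sign:
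\[
\cM h_\delta=-\int_{-\delta}^\delta\psi(v)\log(av^2)\,dv=O(\delta|\log\delta|).
\]
Also $C_+'(0)=O(\delta|\log\delta|)$, as $Q(z)\cot\pi z$ is holomorphic at $0$. Finally $F=-Q$ and $Q(0)=0$, so (\ref{rays}) is $O(\delta)$. Thus $\cM h-Z'(0)=O(\delta|\log\delta|)$, and it vanishes.
\end{proof}

\section{The $L^2$-torsion}\label{sProof}
\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{TTheta}), Theorem \ref{heat} and Proposition \ref{dual},
\[
\frac{T^{(2)}(M,E)}{\chi(M,\cO)}-T(X^d,E^d)=\sum_{\alpha\in\Psi}\big(\cM h_\alpha-Z_\alpha'(0)\big).
\]
By Proposition \ref{compare}, the roots with $\varepsilon_\alpha=0$ do not contribute. For the other roots $a_\alpha m_\alpha=|\sk{\Lambda,\alpha}|$, $Q_\alpha(0)=\varepsilon_\alpha P(\Lambda)$ and
\[
Q_\alpha(k)+F_\alpha(k)=2\varepsilon_\alpha\sum_{j\geq0}\frac{\partial_\alpha^{2j}P(\Lambda)}{(2j)!}\,k^{2j}.
\]
The theorem now follows from $2\zeta'(0)=-\log2\pi$ and (\ref{oddzeta}).
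\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
We compute $\cM h_\alpha$ by adding the formulae of Lemma \ref{zprime} and Proposition \ref{compare}. If $m>0$, the term $-Q(0)\log m$ cancels the summand with $k=m$, because $F(m)=-Q(0)$. The coefficient of $\log a$ is $-\bz Q-Q(0)$, which equals $\bz F$ by (\ref{zsum}). Hence
\[
\cM h=-2\bz'F+F^\sharp(m)+\bz F\cdot\log a-\sum_{0<k<m}F(k)\log k.
\]
If $m=0$, then $Q=-F$ and Lemma \ref{zprime} gives the same expression.
\end{proof}

\section{Comparison with the $R$-genus}\label{sGenus}
Let $\ch_j$ be the component of degree $2j$ of the Chern character. Consider the additive class
\[
J=\sum_{j\geq0}\zeta'(-2j)\ch_{2j}.
\]
Up to normalisation, it is the class which occurs in Bismut--Goette's work on real analytic torsion forms (\cite{BG}).

\begin{cor}\label{genus}
Assume that all non-zero $\varepsilon_\alpha$ are equal to $\varepsilon\in\{\pm1\}$. Then
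\begin{multline*}
T^{(2)}(M,E)=\chi(M,\cO)\,T(X^d,E^d)-2\varepsilon\int_M\Td(TM)\ch(E)J(TM)\\
-\varepsilon\,\chi(M,E)\sum_{\varepsilon_\alpha\neq0}\log|\sk{\Lambda,\alpha}|.
\end{multline*}
\end{cor}
The assumption holds for $E=\cO$. It also holds for any $E$ after twisting with a sufficiently large positive or negative power of the canonical bundle.

\begin{proof}
Let $W$ be a virtual $K$-module. By the Borel--Weil--Bott theorem and Weyl's character formula for $K$, the Euler characteristic of the bundle on $X^d$ associated to $V\otimes W$ is $\sum_\mu P(\Lambda+\mu)$, summed over the weights of $W$ with their multiplicities. Take for $W$ the $k$-th Adams operation of $\mathfrak p^+$. The Riemann--Roch theorem gives
\begin{equation}\label{adams}
\sum_{\alpha\in\Psi}P(\Lambda+k\alpha)=\sum_{j\geq0}k^j\int_{X^d}\Td(TX^d)\ch(E^d)\ch_j(TX^d).
\end{equation}
Apply $\bz'$ to the even part in $k$. The roots with $\varepsilon_\alpha=0$ do not contribute, as their summands are odd. The result follows from Theorem \ref{main} and the proportionality of Chern numbers.
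\end{proof}

\begin{rem}
If all $\ell_\alpha$ are negative, (\ref{adams}) shows that the $\zeta'$-terms in Theorem \ref{closed} add up to
\[
\int_M\Td(TM)\ch(E)\sum_{j\geq0}2\zeta'(-j)\ch_j(TM).
\]
The terms with odd $j$ are the $\zeta'$-terms of the $R$-genus of \cite{GS}. They are the only ones which occur on the compact dual. On $X$ the even terms occur as well.
\end{rem}

\section{Curves and ball quotients}\label{sBall}
\begin{rem}
We check Theorem \ref{closed} for the trivial bundle on a curve of genus $g\geq2$. Take $a_\alpha=1$. Then $\square_0$ is the Laplacian $\Delta$ of the metric of curvature $-1$, and $T(M,\cO)=-\log\det'\Delta$. Here $m_\alpha=1$ and $F_\alpha(k)=1-2k$, so
\[
T^{(2)}(M,\cO)=(1-g)\big(4\zeta'(-1)-\tfrac12+\log2\pi\big).
\]
This agrees with the formula of \cite{DP} and \cite{S}, in which $Z_{\rm Sel}$ is Selberg's zeta function:
\[
{\det}'\Delta=Z_{\rm Sel}'(1)\exp\Big((g-1)\big(4\zeta'(-1)-\tfrac12+\log2\pi\big)\Big).
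\]
\end{rem}

Now let $G=\mathbf{SU}(2,1)$, so that $X$ is the ball in $\mathbf C^2$ and $X^d=\mathbf P^2$. In the basis of fundamental weights,
\[
P(x,y)=\tfrac12xy(x+y),\qquad \Psi=\{\alpha_1,\alpha_2\}=\{(2,-1),(1,1)\}.
\]
Both roots have the same $a_\alpha=a$, which records the scale of the metric. Let $E_l$ be the line bundle with $E_l^d=\cO(l)$. It has $\Lambda=(l+1,1)$.

For $l=0$ one finds $m_{\alpha_1}=1$, $m_{\alpha_2}=2$ and
\[
F_{\alpha_1}(k)=1-\tfrac32k-\tfrac32k^2+k^3,\qquad F_{\alpha_2}(k)=(1-k)^3.
\]
Theorem \ref{closed} and Lemma \ref{zprime} give
\begin{align*}
\frac{T^{(2)}(M,\cO)}{\chi(M,\cO)}&=9\zeta'(-1)-\frac{19}{16}+2\log2\pi+\frac{3\zeta(3)}{4\pi^2}-\frac58\log a,\\
T(\mathbf P^2,\cO)&=9\zeta'(-1)-\frac{19}{16}+\log2+\frac{11}8\log a.
\end{align*}

\begin{cor}
There are no constants $c_1,c_2$ such that
\[
T^{(2)}(M,E)=\chi(M,\cO)\big(c_1T(\mathbf P^2,E^d)+c_2\big)
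\]
for all invariant metrics on the ball and all homogeneous line bundles with $E^d$ acyclic.
\end{cor}
\begin{proof}
For $l=-1$ one has $\varepsilon_{\alpha_1}=0$, $\varepsilon_{\alpha_2}=1$ and $P(\Lambda+k\alpha_2)=\frac12(k+3k^2+2k^3)$. For $l=-2$ one has $\varepsilon_{\alpha_1}=-1$, $\varepsilon_{\alpha_2}=0$ and $P(\Lambda+k\alpha_1)=\frac12(-k+3k^2-2k^3)$. By Theorem \ref{main},
\[
\frac{T^{(2)}(M,E_l)}{\chi(M,\cO)}-T(\mathbf P^2,\cO(l))=(-1)^{l+1}\frac{3\zeta(3)}{4\pi^2}\qquad(l=-1,-2).
\]
By Lemma \ref{zprime}, $T(\mathbf P^2,\cO(-1))=3\zeta'(-1)+\frac1{48}+\frac18\log a$. Varying $a$ forces $c_1=1$, and then the two bundles require different values of $c_2$.
\end{proof}

\section{Analytic torsion in towers}\label{sTowers}
For positive bundles the $L^2$-torsion governs the growth of the Ray--Singer torsion. The argument is the one used by Bergeron--Venkatesh (\cite{BV}) for strongly acyclic flat bundles. Let $K_X$ be the canonical bundle of $X$.

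\begin{cor}
Assume that $E\otimes K_X^{-1}$ is Nakano positive. Let $M_j=\Gamma_j\backslash X$ be compact quotients whose injectivity radii $r_j$ tend to infinity. Then $T(M_j,E)/\chi(M_j,\cO)$ converges to the sum over $\Psi$ in Theorem \ref{closed}.
\end{cor}
\begin{proof}
The Bochner--Kodaira--Nakano inequality provides $\eta>0$ such that $\square_q\geq\eta$ for $q\geq1$, on $X$ and on every $M_j$. Put $\theta_j=\theta_{M_j}/\vol M_j$. Then $\theta_j(\infty)=\theta(\infty)=0$, and we have to show that $\cM\theta_j\to\cM\theta$.

Fix $A\geq1$. For $t\leq A$ the heat kernel on $X$ satisfies the standard bound $C_At^{-n}e^{-d(x,y)^2/5t}$. Once $r_j\geq1$, a ball of radius $L$ contains at most $Ce^{CL}$ points of a $\Gamma_j$-orbit, with $C$ independent of $j$. Moreover $d(x,\gamma x)\geq2r_j$ for $\gamma\neq1$. Summing over $\Gamma_j$ shows that, in each degree, the normalised heat traces of $M_j$ and $X$ differ by at most $C_A'e^{-r_j^2/3t}$ for $t\leq A$. In particular they are bounded at $t=1$, uniformly in $j$. The spectral gap then gives $|\theta_j(t)|+|\theta(t)|\leq C'e^{-\eta t}$ for $t\geq1$, with $C'$ independent of $j$ and $A$. Hence
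\[
|\cM\theta_j-\cM\theta|=\bigg|\int_0^\infty(\theta_j-\theta)\frac{dt}t\bigg|
\leq C_A''\int_0^Ae^{-r_j^2/3t}\frac{dt}t+C'\int_A^\infty e^{-\eta t}\frac{dt}t.
\]
Let first $j$ and then $A$ tend to infinity.
\end{proof}

As an example, take the bicanonical bundle on quotients of the ball in $\mathbf C^2$, with $a=1$. Then $\Lambda=(-5,1)$, $m_{\alpha_1}=5$, $m_{\alpha_2}=4$ and
\[
F_{\alpha_1}(k)=\tfrac12(k-1)(k-4)(2k-5),\qquad F_{\alpha_2}(k)=-(k+1)(k-2)(k-5).
\]
Consequently
\[
\lim_{j\to\infty}\frac{T(M_j,K_{M_j}^{2})}{\chi(M_j,\cO)}
=\frac{597}{16}-27\zeta'(-1)-\frac{3\zeta(3)}{4\pi^2}-20\log2\pi-\log2-7\log3.
\]

\end{document}
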